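\documentclass[12pt]{iopart}

\expandafter\let\csname equation*\endcsname\relax
\expandafter\let\csname endequation*\endcsname\relax
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{enumerate,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\def\rb{\bar r}
\def\bu{\mathbf{u}}
\def\cC{\mathcal{C}}
\def\cF{\mathcal{F}}
\def\cG{\mathcal{G}}
\def\cL{\mathcal{L}}
\def\cP{\mathcal{P}}
\def\cQ{\mathcal{Q}}
\def\cS{\mathcal{S}}
\def\cT{\mathcal{T}}
\def\dd{{\rm d}}

\begin{document}

\title[NS--BS Initial Data Accurate to Tidal Order]
{Initial Data for Neutron Star -- Boson Star Binaries Accurate to Tidal Order}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Simulations of binaries containing a boson star (BS) usually start from a
superposition of isolated stars. This perturbs each star at first order in the
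inverse separation $1/d$, even if the constraints are solved afterwards, whereas
the physical tide is of order $d^{-3}$.
We give a construction for BS-BS, neutron star (NS)-BS and NS-NS systems which
removes this artifact, and we prove error bounds for it. The stars may have any
mass ratio and compactness, may rotate, and may be boosted with any speed outside
a discrete set which contains no small speeds.
For large $d$ the data solve the full constraint equations, carry exactly the
baryonic mass and Noether charge of the isolated stars, and agree near each star
with a slice of its equilibrium spacetime up to $O(d^{-3})$. Away from the stars
they retain the superposed field, up to gauge and terms $O(d^{-2+\epsilon})$.
For spherical stars we show that the exponent $3$ is sharp because of the tidal
field, and we compute the $1/d$ error of the usual method in closed form.
Finally, any given linear tidal response of the stars can be included, and is
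reproduced up to $O(d^{-4+\epsilon})$. All results are analytical.
\end{abstract}

\maketitle

\section{Introduction}

Gravitational wave observations of merging black holes and neutron stars
(NSs)~\cite{GW150914,GW170817} have made the nature of compact objects an
experimental question. Among the alternatives to these two classes, boson stars
(BSs)~\cite{Kaup,LP} are the best studied. To distinguish them from ordinary
objects one needs numerical relativity waveforms in which the finite-size effects
are physical, and are not inherited from the initial data.

The first simulations of BS-NS mergers are due to Dietrich, Ossokine and
Clough~\cite{DOC}, who superposed isolated stars and then solved the conformal
thin sandwich (CTS) equations. They pointed out two weaknesses of this procedure.
Solving the constraints changes the baryonic mass, which they counteracted by
rescaling the density, and the stars are driven out of their ground states.
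For NS binaries these problems are handled by quasi-equilibrium
solvers~\cite{Tichy}, for which they knew of no BS counterpart.
The artificial excitation can even collapse a BS before the
merger~\cite{Helfer22}.

Two lines of work have addressed this problem since. The first modifies the
superposition so that the volume element at the center of each star takes its
isolated value. It was introduced for equal masses in~\cite{Helfer19,Helfer22},
and extended to unequal masses in~\cite{Evstafyeva} and to black hole companions
in~\cite{Marks,Ning}. These data do not satisfy the constraints.
The second line solves the constraints~\cite{ERP,SE,Atteneder,Palloni,DL}.
The most general treatment is that of Siemonsen and East~\cite{SE}, who damp the
oscillations by modifying the free data, in particular with attenuation
functions, and who outline equilibrium equations for the scalar field without
solving them. All these methods have been assessed numerically. We know of no
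bound on the perturbation which any of them leaves in the stars.

The accuracy to aim for is set by the equivalence principle. A companion at
distance $d$ produces a potential of order $1/d$ and an acceleration of order
$1/d^2$. Neither is felt by a freely falling body, and the first physical effect
is the tide, of order $1/d^3$~\cite{TH}. Asymptotic matching uses this fact to
build approximate data for black holes~\cite{JM}. Exact many-body data can be
obtained by gluing~\cite{CCI,GSW}, but a body which is glued in unchanged, as
in~\cite{CCI}, sees no tidal field at all. Closest to our analysis is the work
of Hintz~\cite{Hintz}, who inserts a small black hole into a fixed vacuum data
set. From these works we take the use of normal coordinates, and the strategy of
inverting the linearized constraints separately on two length scales.

Here we construct exact solutions of the constraints with baryonic and bosonic
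matter in which both stars are undisturbed up to tidal order. We use the usual
elliptic equations, a new choice of free data, and 32 additional real unknowns.
Our results are the following.
\begin{enumerate}[(i)]
\item The error at each star is $O(d^{-3})$, the baryonic masses and Noether
charges are exact, and the exterior field is unchanged at leading order
(Theorem~\ref{thm:main}). Plain superposition has an error of exact order $1/d$
(Proposition~\ref{prop:plain}).
\item The remaining $d^{-3}$ deviation from an isolated star is physical
(Proposition~\ref{prop:sharp}).
\item If the linear tidal response of the stars is supplied, the data agree with
the tidally deformed stars up to $O(d^{-4+\epsilon})$ (Theorem~\ref{thm:tide}).
\end{enumerate}
As far as we know, these are the first BS-NS or BS-BS data for which such bounds
hold. The results concern the initial slice at large $d$, and we report no
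evolutions.

Section~\ref{sec:eq} contains the equations and the construction, and
Sec.~\ref{sec:methods} the analytical tools. We treat single stars in
Sec.~\ref{sec:single}, and the linearized binary problem and plain superposition
in Sec.~\ref{sec:binary}. The main results are proven in Sec.~\ref{sec:mixed}
and summarized in Sec.~\ref{sec:summary}.

We set $G=c=1$ and measure lengths in a fixed unit, e.g.\ $M_\odot$. The notation
$a\lesssim b$ means $a\le Cb$. The positive constants $C$ and $c$ may change from
line to line and depend on the two stars, but never on $d$. Every statement about
star $A$ also holds with $A$ and $B$ exchanged.

\section{Governing Equations}
\label{sec:eq}

\subsection{General framework}

We describe the geometry of a slice $\mathbb{R}^3$ by the pair
$Y=(y_{ij},k_{ij})=(\gamma_{ij}-\delta_{ij},K_{ij})$ and the matter by variables
$q$ defined below. The data $X=(Y,q)$ have to satisfy $\cC(X)=0$, where
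\begin{equation}
\cC(X)=\left({}^{(3)}R+K^2-K_{ij}K^{ij}-16\pi E,\ \
D^jK_{ij}-D_iK-8\pi S_i\right).
\end{equation}
The linearization of $\cC$ about flat, empty space is
\begin{equation}
\cP Y=\left(\partial_i\partial_jy_{ij}-\partial_i\partial_iy_{jj},\ \
\partial_jk_{ij}-\partial_ik_{jj}\right).
\end{equation}
An infinitesimal displacement $\xi_\mu$ of a flat slice of Minkowski space
produces the pure gauge data
\begin{equation}
\cG\xi=\left(\partial_i\xi_j+\partial_j\xi_i,\ \partial_i\partial_j\xi_0\right),
\qquad \cP\,\cG\xi=0. \label{eq:gauge}
\end{equation}

\subsection{Matter-source terms}

The baryonic matter is a barotropic perfect fluid with rest-mass density $\rho$,
pressure $p$ and enthalpy $h\ge1$, where $\dd p=\rho\,\dd h$ and $p(0)=0$. We
assume that $h(\rho)$ is locally Lipschitz for $\rho>0$, with
$0\le c_s^2=\dd\ln h/\dd\ln\rho\le1$. Causal piecewise polytropes are therefore
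allowed. The bosonic matter is a complex scalar $\phi$ with a smooth potential
$V(|\phi|^2)$, $V(0)=0$. Let $W$ be the Lorentz factor of the fluid,
$\Pi=-n^\mu\partial_\mu\phi$ and
$|\Phi|^2=\gamma^{ij}\partial_i\phi\,\partial_j\phi^*$. The energy density and
the trace of the stress tensor are
\begin{align}
E&=\rho hW^2-p+\tfrac12\left(|\Pi|^2+|\Phi|^2+V\right), \label{eq:E}\\
S&=\rho h(W^2-1)+3p+\tfrac12\left(3|\Pi|^2-|\Phi|^2-3V\right). \label{eq:S}
\end{align}
As independent matter variables we use
\begin{equation}
q=\left(\phi,\ \tilde\Pi=\sqrt\gamma\,\Pi,\ \tilde D=\sqrt\gamma\,\rho W,\
\zeta_i=hu_i\right).
\end{equation}
Holding such phase space variables fixed in the conformal method is a known
prescription~\cite{CBIP,IM,SE}. The baryonic mass, the Noether charge and the
densitized momentum are then independent of the metric:
\begin{equation}
M_b=\int\tilde D\,\dd^3x,\quad Q=\int{\rm Im}(\phi\tilde\Pi^*)\,\dd^3x,\quad
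\sqrt\gamma\,S_i=\tilde D\zeta_i+{\rm Re}(\tilde\Pi^*\partial_i\phi).
\label{eq:charges}
\end{equation}

\begin{lemma}\label{lem:matter}
The sources $E$ and $S_i$ have Lipschitz first derivatives with respect to
$\gamma_{ij},\phi,\partial_i\phi,\tilde\Pi,\ln\tilde D,\zeta_i$, uniformly as long
as $\gamma,\gamma^{-1},q$ and $\partial\phi$ are bounded. Under
$\delta\gamma_{ij}=4w\gamma_{ij}$ at fixed $q$,
\begin{equation}
\delta E=-(6E+2S)\,w. \label{eq:dE}
\end{equation}
\end{lemma}

\begin{proof}
The regularity is evident except for the fluid energy $E^{(\rho)}$. Put
$D=\rho W$ and $s=\gamma^{ij}\zeta_i\zeta_j$, so that $hW=\sqrt{h^2+s}$. Then
\begin{equation*}
\dd\ln D=\left[1-c_s^2(1-W^{-2})\right]\dd\ln\rho+\frac{\dd s}{2h^2W^2}.
\end{equation*}
The bracket is at least $W^{-2}$. Hence $\ln\rho$, and with it $\rho$, $h$ and
$W$, are Lipschitz functions of $(\ln D,s)$, uniformly as $D\to0$. From
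$E^{(\rho)}=D\sqrt{h^2+s}-p$ and $\dd p=\rho\,\dd h$ we get
\begin{equation*}
\dd E^{(\rho)}=\rho hW^2\,\dd\ln D+\frac{\rho}{2h}\,\dd s,
\end{equation*}
whose coefficients are Lipschitz. Under the conformal variation, the quantities
$D$, $s$, $|\Pi|^2$, $|\Phi|^2$ change by the relative amounts $-6w$, $-4w$,
$-12w$, $-4w$. Thus
$\delta E=-[6\rho hW^2+2\rho h(W^2-1)+6|\Pi|^2+2|\Phi|^2]w$, which is
Eq.~\eqref{eq:dE} by Eqs.~\eqref{eq:E} and \eqref{eq:S}.
\end{proof}

\subsection{Initial configurations}

We place the stars at $x_A$ and $x_B$, and write $d=|x_A-x_B|$ and
$r_A=|x-x_A|$. We fix a smooth cutoff $0\le\chi\le1$ which equals $1$ on
$[0,1/8]$ and $0$ on $[1/4,\infty)$, and set $\chi_A=\chi(r_A/d)$.
The construction has three steps:
\begin{enumerate}[(i)]
\item Each isolated star is boosted.
\item The slice of each star is deformed around the position of the \emph{other}
star, so that it is locally inertial there. The two data sets are then added.
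\item The constraints are solved at fixed $q$. Extra terms supported in a shell
around each star prevent this step from disturbing the stars again.
\end{enumerate}

\subsubsection{Isolated stars:}
\label{sec:stars}

By a star we mean a solution of the Einstein-matter equations on $\mathbb{R}^4$,
with coordinates $(\hat t,\hat x)$, which has the following properties.
\begin{enumerate}[(a)]
\item The metric and the fluid are independent of $\hat t$, and
$\phi=\phi_0(\hat x)e^{i\omega\hat t}$. The slices $\hat t={\rm const}$ are
spacelike and maximal.
\item The metric is $C^2$. Outside a bounded spatial region it is smooth, with
$|\partial^k(g-\eta)|\le C_k|\hat x|^{-1-k}$ for all $k$.
\item The density is continuous with compact support, and $u^\mu$ is bounded.
The profile $\phi_0$ is $C^1$ and decays exponentially together with its
gradient. If $\phi_0\not\equiv0$ then $Q\neq0$.
\end{enumerate}
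These are the usual properties of static and of circularly rotating NSs and BSs,
and of NSs with a bosonic cloud. We assume neither stability nor an energy
condition for the scalar field.

We give star $A$ the velocity $v_A$ and the position $x_A$ by a Poincar\'e
transformation to coordinates $(t,x)$. The slice $t=0$ is the plane
$\hat t=-v_A\cdot\hat x$. We consider speeds $|v_A|<v_{\max}$, where
$v_{\max}\le1$ is the speed up to which these planes stay spacelike for the given
direction. For a static metric $-\alpha^2\dd\hat t^2+\psi^4\dd\hat x^2$ with
$\alpha\le\psi^2$ one has $v_{\max}=1$. We denote the data induced on $t=0$ by
$X_A^0=(Y_A^0,q_A)$. By current conservation, $M_b$ and $Q$ have their rest frame
values.

\subsubsection{Superposition in normal coordinates:}

Let $g$ and $\Gamma^\mu_{\nu\sigma}$ be the metric and the Christoffel symbols of
the boosted star $B$ at the event $(0,x_A)$. The matrix $e=(\eta^{-1}g)^{-1/2}$,
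defined by its power series about the identity, satisfies $e^Tge=\eta$. With
$z=x-x_A$, we replace the slice $t=0$ of spacetime $B$ by the embedding
\begin{equation}
x\mapsto(0,x)^\mu+\chi_A\left[(e^\mu{}_i-\delta^\mu_i)z^i
-\tfrac12\Gamma^\mu_{\nu\sigma}e^\nu{}_ie^\sigma{}_jz^iz^j\right],
\label{eq:embed}
\end{equation}
and call the induced geometry $Y_B$. At $z=0$ the tangent vectors are orthonormal
and their covariant derivatives along the slice vanish. Consequently
\begin{equation}
y^B_{ij}(x_A)=0,\qquad \partial_ly^B_{ij}(x_A)=0,\qquad k^B_{ij}(x_A)=0.
\label{eq:normal}
\end{equation}
Note that $Y_B$ is still an exact slice of spacetime $B$, and that it equals
$Y^0_B$ for $r_A\ge d/4$. The seed for the constraint solver is
\begin{equation}
\begin{gathered}
Y^{\rm s}=Y_A+Y_B,\qquad \phi=\chi_A\phi_A+\chi_B\phi_B,\\
\tilde\Pi=c_A\chi_A\tilde\Pi_A+c_B\chi_B\tilde\Pi_B,\qquad
\tilde D=\tilde D_A+\tilde D_B,
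\end{gathered}\label{eq:seed}
\end{equation}
with $\zeta_i$ unchanged inside each fluid body. The constant
$c_A=Q_A/\int\chi_A^2\,{\rm Im}(\phi_A\tilde\Pi_A^*)\,\dd^3x=1+O(e^{-cd})$
restores the charge lost in the cutoff. For a pure NS we set $c_A=1$.

\subsubsection{Constraint equations with shell terms:}

A function $w$ and a vector $\beta^i$, collected as $\bu=(w,\beta)$, act on data
$X$ as in York's conformal method~\cite{York}, i.e., as in the CTS approach with
a constant conformal lapse. The new data $X_\bu$ have the same $q$ and
\begin{equation}
\gamma_{ij}\to(1+w)^4\gamma_{ij},\qquad
A_{ij}\to(1+w)^{-2}\left[A_{ij}+(\mathbf{L}\beta)_{ij}\right],\qquad K\to K.
\label{eq:conf}
\end{equation}
Here $A_{ij}$ is the trace-free part of $K_{ij}$, and
$(\mathbf{L}\beta)_{ij}=D_i\beta_j+D_j\beta_i-\frac23\gamma_{ij}D_l\beta^l$.
About flat space, Eq.~\eqref{eq:conf} linearizes to
$\cS\bu=(4w\delta_{ij},(\mathbf{L}_0\beta)_{ij})$, and the constraints linearize
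to
\begin{equation}
L_0\bu=\cP\cS\bu=\left(-8\,\partial_j\partial_jw,\ \
\partial_j\partial_j\beta_i+\tfrac13\partial_i\partial_j\beta_j\right).
\end{equation}

The seed violates the constraints by about $d^{-4}$ in a volume $d^3$. One
therefore expects a direct solution to produce $w\sim d^{-2}$ at the stars, which
is larger than the tide. To avoid this we use that $\cS\lambda$ is pure gauge
whenever $\lambda=(a+b\cdot z,\beta_\lambda)$ is an affine function of
$z=x-x_A$. Indeed, $\cS\lambda=\cG\xi[\lambda]$ for
\begin{equation}
\xi_i[\lambda]=2(a+b\cdot z)z_i-|z|^2b_i,\qquad
\xi_0[\lambda]=\tfrac12(\mathbf{L}_0\beta_\lambda)_{ij}z^iz^j .
\end{equation}
We introduce one such affine function for each star, with 16 coefficients each,
and define
\begin{equation}
Z[\lambda]=\sum_{I=A,B}\big\{\cG(\chi_I\xi[\lambda_I])-\cS(\chi_I\lambda_I)\big\}.
\end{equation}
This term is supported in the two shells $d/8\le r_I\le d/4$. By
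Eq.~\eqref{eq:gauge},
\begin{equation}
\cP Z[\lambda]=-\sum_IL_0(\chi_I\lambda_I). \label{eq:PZ}
\end{equation}
The system to be solved for $U=(\bu,\lambda_A,\lambda_B)$ is
\begin{gather}
\cF(U):=\cC\big((Y^{\rm s}+Z[\lambda],\,q)_\bu\big)=0,\qquad
\bu\to0\ \text{ at infinity}, \label{eq:system}\\
\int_{r_I<R_0}\bu\,\dd^3x=0,\qquad
\int_{r_I<R_0}(x-x_I)^j\,\bu\,\dd^3x=0\qquad(I=A,B). \label{eq:moments}
\end{gather}
The 32 conditions~\eqref{eq:moments} balance the 32 additional unknowns. The
radius $R_0$ is independent of $d$ and is fixed in Lemma~\ref{lem:inner}.

\section{Analytical Methods}
\label{sec:methods}

\subsection{Weighted norms}
\label{sec:norms}

Let $r=\min(r_A,r_B)$ and $\rb=\sqrt{1+r^2}$. We measure pointwise sizes by
\begin{equation}
[\bu]=\sum_{j\le2}\rb^{\,j}|\partial^j\bu|,\qquad
[Y]=\sum_{j\le2}\rb^{\,j}|\partial^jy|+\sum_{j\le1}\rb^{\,j+1}|\partial^jk| .
\end{equation}
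The same sums without their highest derivatives are denoted by $[\,\cdot\,]'$.
For an exponent $\nu$ we define the weight and the norms
\begin{equation}
\begin{gathered}
m=\rb^{\,\nu}\left(1+\rb/d\right)^{-\nu-3/4},\\
\|\bu\|^4=\int\left(\frac{[\bu]}{m}\right)^4\frac{\dd^3x}{\rb^3},\qquad
\|f\|_*^4=\int\left(\frac{\rb^2|f|}{m}\right)^4\frac{\dd^3x}{\rb^3},
\end{gathered}\label{eq:norms}
\end{equation}
and $\|Y\|$ in the same way as $\|\bu\|$. Our main choice is $1<\nu<2$. Functions
of unit norm are then much smaller at the stars than at $r\sim d$, and they decay
like $r^{-3/4}$ at infinity. We put
$\|\lambda\|=d^{-\nu}\sum_I(|\lambda_I(x_I)|+d|\partial\lambda_I|)$ and
$\|U\|=\|\bu\|+\|\lambda\|$, so that $\|Z[\lambda]\|\lesssim\|\lambda\|$.
In Sec.~\ref{sec:plain} we also use $\nu=-3/4$. Sobolev's inequality on balls of
radius $\rb/4$ gives
\begin{equation}
[\bu]'\lesssim m\|\bu\|,\qquad [Y]'\lesssim m\|Y\|. \label{eq:sobolev}
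\end{equation}

We say that a matter perturbation has size $\varepsilon$ if
$|\delta\phi|+|\partial\delta\phi|+|\delta\tilde\Pi|\lesssim\varepsilon e^{-cr}$,
$|\delta\tilde D|\lesssim\varepsilon\tilde D$ and
$|\delta\zeta|\lesssim\varepsilon$. We call a seed $(Y,q)$ \emph{admissible} if
its metric is uniformly positive definite and
\begin{equation}
[Y]\lesssim1/\rb\ \text{ everywhere},\qquad
[Y-Y^0_I]\lesssim1/d\ \text{ for }r_I\le d/2, \label{eq:admissible}
\end{equation}
and if $q-q_I$ has size $1/d$ in the half-space where $r=r_I$.

We will repeatedly use the following structure. Every geometric term of $\cC$
contains exactly two derivatives, if $K_{ij}$ is counted as one. Hence $\rb^2\cC$
and $\rb^2\cF$ are functions of the scaled derivatives which enter $[Y]$, $[Z]$
and $[\bu]$. They are affine in the highest of these derivatives, with
coefficients that are smooth in the lower ones. The matter terms decay
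exponentially in $r$ and are controlled by Lemma~\ref{lem:matter}. The first
derivatives of $\rb^2\cC$ and $\rb^2\cF$ with respect to these arguments, and
with respect to matter perturbations, are therefore Lipschitz on bounded sets,
uniformly in $x$ and $d$.

\subsection{Elliptic theory}

For a single center we use the norms~\eqref{eq:norms} with $r=r_A$ and
$m=\rb^{\,\nu}$, and speak of \emph{weight $\nu$}. We rely on three standard
facts.
\begin{enumerate}
\item[(F1)] Let $L$ have the principal part of
$(-8D^jD_jw,\,D^j(\mathbf{L}\beta)_{ij})$ for a $C^1$ metric, and let
$|(L-L_0)\bu|\le C\rb^{-3}[\bu]$. For non-integer $\nu>-1$, $L$ is Fredholm at
weight $\nu$ and has the same index as $L_0$. The operator $L_0$ is onto, and its
kernel consists of its polynomial solutions of degree less than
$\nu$~\cite{McOwen,LM,Bartnik}. In particular, the index is $0$ for $-1<\nu<0$
and $16$ for $1<\nu<2$.
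\item[(F2)] A $C^2$ metric on $\mathbb{R}^3$ with the fall-off of
Sec.~\ref{sec:stars} has no nonzero conformal Killing field of negative
weight~\cite{CO,Maxwell}.
\item[(F3)] An analytic family of Fredholm operators on an interval, which is
invertible at one point, is invertible outside a discrete
set~\cite[Appendix D]{Zworski}.
\end{enumerate}

\subsection{Iteration scheme}

Let $\cL=D\cF(0)$ and $\bar m=\sup m$. We have $\bar m\lesssim d^\nu$ for
$1<\nu<2$, and $\bar m=1$ for $\nu=-3/4$.

\begin{lemma}\label{lem:iter}
Consider admissible seeds for which $\|\cL^{-1}\|\lesssim1$ and
$\bar m\|\cF(0)\|_*\to0$ as $d\to\infty$. For large $d$, $\cF$ has exactly one
zero with $\|U\|\le c/\bar m$. It satisfies $\|U\|\lesssim\|\cF(0)\|_*$, and it is
the limit of the iteration $U\mapsto U-\cL^{-1}\cF(U)$ started at $U=0$.
\end{lemma}

\begin{proof}
On the ball $\|U\|\le c/\bar m$, Eq.~\eqref{eq:sobolev} makes $[\bu]'$ and $[Z]'$
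uniformly small. Each term of $\cF$ contains at most one highest derivative. We
estimate that factor in $L^4$ and the remaining ones by Eq.~\eqref{eq:sobolev},
and find $\|D\cF(U_1)-D\cF(U_2)\|\lesssim\bar m\|U_1-U_2\|$. For small $c$ the
iteration map therefore has Lipschitz constant at most $1/2$ on the ball. It maps
the ball into itself once $2\|\cL^{-1}\cF(0)\|\le c/\bar m$. Its fixed point obeys
$\|U\|\le2\|\cL^{-1}\cF(0)\|$.
\end{proof}

\section{Testbeds: Single star spacetimes}
\label{sec:single}

We first study the linearization $L_A$ of $\bu\mapsto\cC((X_A^0)_\bu)$ at
$\bu=0$. Under Eq.~\eqref{eq:conf} we have
$\delta\,{}^{(3)}R=-8D^jD_jw-4w\,{}^{(3)}R$ and
$\delta(A_{ij}A^{ij})=-12wA_{ij}A^{ij}+2A^{ij}(\mathbf{L}\beta)_{ij}$. The
momentum constraint becomes
$(1+w)^{-6}[D^j(A+\mathbf{L}\beta)_{ij}-8\pi S_i]-\frac23\partial_iK$.
Using Eq.~\eqref{eq:dE} and $\cC(X^0_A)=0$, we obtain
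\begin{equation}
L_A\bu=\begin{pmatrix}
-8\left\{D^jD_jw-\left[K_{ij}K^{ij}+4\pi(E+S)\right]w\right\}
-2A^{ij}(\mathbf{L}\beta)_{ij}\\[3pt]
D^j(\mathbf{L}\beta)_{ij}-4w\,\partial_iK
\end{pmatrix}. \label{eq:LA}
\end{equation}
This operator satisfies the hypotheses of (F1). We call the velocity $v_A$
\emph{regular} if $L_A$ is invertible at weight $-3/4$.

\subsection{Stationary stars}

For a scalar field, $E+S=2|\Pi|^2-V$ can be negative, so the usual sign argument
for uniqueness fails. However, the operator in braces in Eq.~\eqref{eq:LA} is the
one which determines the lapse in maximal slicing, a relation familiar from shape
dynamics~\cite{GGK}. The lapse of the star is thus a positive solution, and this
can replace the sign condition.

\begin{proposition}\label{prop:rest}
For every star, $v_A=0$ is regular.
\end{proposition}

\begin{proof}
By (F1) it suffices to show injectivity. Let $L_A\bu=0$. Since $K=0$, we have
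$D^j(\mathbf{L}\beta)_{ij}=0$. We multiply by $\beta^i$ and integrate by parts.
The boundary term is $O(r^{-1/2})$, so $\mathbf{L}\beta=0$, and $\beta=0$ by (F2).
The lapse $\alpha>0$ of the slices $\hat t={\rm const}$ tends to $1$ at infinity.
Since all these slices are maximal, it obeys
$D^jD_j\alpha=[K_{ij}K^{ij}+4\pi(E+S)]\alpha$. As $w$ solves the same equation,
$D^j\big(\alpha^2D_j(w/\alpha)\big)=0$. The maximum principle gives $w=0$.
\end{proof}

\subsection{Boosted stars}

\begin{proposition}\label{prop:boost}
All sufficiently small velocities are regular. For each direction $n$, the speeds
which are not regular form a discrete subset of $[0,v_{\max})$.
\end{proposition}

\begin{proof}
We use $\hat x$ as coordinates on the plane $\hat t=-v\,n\cdot\hat x$. This linear
change of coordinates replaces the norms by equivalent ones. The induced metric
is $g_{ij}-2v\,g_{0(i}n_{j)}+v^2g_{00}n_in_j$, and the normal is proportional to
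$\dd\hat t+v\,n\cdot\dd\hat x$. Neither $g_{\mu\nu}$ nor $T_{\mu\nu}$ depends on
$\hat t$. The coefficients of Eq.~\eqref{eq:LA} are therefore algebraic functions
of $v\,n$ and of the fixed fields $g,\partial g,\partial^2g,T$ at $\hat x$. For $v$
in a compact subset of $[0,v_{\max})$, their denominators and radicands are
bounded away from zero uniformly in $\hat x$. The lower order coefficients keep
their decay for nearby complex $v$. Hence $L_A$ is continuous in the velocity and
analytic in $v$, in the operator norm at every weight. Both claims now follow from
Proposition~\ref{prop:rest}, (F1) and (F3).
\end{proof}

\subsection{Single Star Summary}

The binary problem requires the following consequence of regularity.

\begin{lemma}\label{lem:inner}
Let $v_A$ be regular, $1<\nu<2$, and let $R_0$ be large enough. Then $L_A$ has a
bounded right inverse $G_A$ at weight $\nu$ whose values satisfy
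Eq.~\eqref{eq:moments} for $I=A$.
\end{lemma}

\begin{proof}
At any non-integer weight above $-3/4$, the range of $L_A$ is closed by (F1). By
regularity it contains all compactly supported sources, so $L_A$ is onto. Its
kernel at weight $\nu$ therefore has dimension $16$.

Applied to a constant $a$, the operator gives $O(\rb^{-3})$. Applied to a linear
function $b\cdot z$, it gives $O(\rb^{-2})$. We solve away these errors at the
weights $-1/2$ and $1/2$, and obtain a basis of the kernel of the form
$\bu_a=a+O(\rb^{-1/2})$, $\bu_b=b\cdot z+O(\rb^{1/2})$. As $R_0\to\infty$, the
functions $\bu_a(R_0z)$ and $\bu_b(R_0z)/R_0$ converge in $L^1$ on the unit ball
to $a$ and $b\cdot z$. Their rescaled moments converge to the Gram matrix of the
affine functions, which is invertible. For large $R_0$ we can thus correct any
bounded right inverse by a kernel element so that the 16 moments vanish.
\end{proof}

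Since $L_A$ depends continuously on $v_A$, the radius $R_0$ and all constants
below can be chosen uniformly on compact sets of regular velocities. This covers
bound orbits, for which $|v_A|\sim d^{-1/2}$.

\section{Testbeds: Linearized binaries and head-on configurations}
\label{sec:binary}

\subsection{Linearized equations}

\begin{proposition}\label{prop:linear}
Let the velocities be regular, the seed admissible and $d$ large. For $1<\nu<2$,
the operator $\cL$ is invertible on the space of all $U$ obeying
Eq.~\eqref{eq:moments}, and $\|\cL^{-1}\|\lesssim1$. The same holds for $\nu=-3/4$
if $\lambda$ and Eq.~\eqref{eq:moments} are both omitted.
\end{proposition}

\begin{proof}
By Sec.~\ref{sec:norms} and Eqs.~\eqref{eq:PZ} and \eqref{eq:admissible},
\begin{align}
|\cL U-L_I\bu|&\lesssim d^{-1}\rb^{-2}[\bu]&&\text{for }r_I<d/8,
\label{eq:near}\\
\Big|\cL U-L_0\Big(\bu-\sum_I\chi_I\lambda_I\Big)\Big|
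&\lesssim\rb^{-3}\big([\bu]+[Z]\big)&&\text{everywhere}. \label{eq:far}
\end{align}
We split a given source as $f=f_A+f_B+f_\infty$, where $f_I$ is the restriction
of $f$ to $r_I<d^{1/2}$. For the inner parts we set $\bu_I=G_If_I$, with
$G_I=L_I^{-1}$ if $\nu=-3/4$. For the outer part, \ref{sec:appx} provides
$\bu_\infty$ and $\lambda$ with
\begin{equation}
L_0\Big(\bu_\infty-\sum_I\chi_I\lambda_I\Big)=f_\infty,\qquad
\|\bu_\infty\|_{\{r\ge1\}}+\|\lambda\|\lesssim\|f\|_* . \label{eq:outer}
\end{equation}

To join the pieces we take cutoffs which are smooth functions of $\ln r_I/\ln d$.
Let $\eta_I$ fall from $1$ to $0$ between $r_I=d^{1/2}$ and $d^{3/4}$, and let
$\eta_\infty$ rise from $0$ to $1$ between $r=d^{1/4}$ and $d^{1/2}$. Each cutoff
equals $1$ on the support of the corresponding source, and
$\rb|\partial\eta|+\rb^2|\partial^2\eta|\lesssim1/\ln d$. Define
\begin{equation*}
\mathcal{R}f=(\eta_A\bu_A+\eta_B\bu_B+\eta_\infty\bu_\infty,\ \lambda).
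\end{equation*}
For $r\le d^{3/4}$ the weight $m$ is comparable to $\rb^{\,\nu}$, so
$\|\mathcal{R}\|\lesssim1$. For $1<\nu<2$, Eq.~\eqref{eq:moments} holds because
only $\bu_I$ contributes on $r_I<R_0$.

The difference $\cL\mathcal{R}f-f$ has three contributions. Derivatives of the
cutoffs give a relative error $O(1/\ln d)$. Equation~\eqref{eq:near} gives
$O(1/d)$ for the inner parts. Equation~\eqref{eq:far} gives $O(d^{-1/4})$ for the
outer part. For large $d$, $\mathcal{R}(\cL\mathcal{R})^{-1}$ is therefore a
uniformly bounded right inverse.

At fixed $d$ our norms are equivalent to those of weight $-3/4$. By (F1), the map
$\bu\mapsto\cL(\bu,0)$ has index zero. Adding 32 unknowns and 32 independent
conditions does not change the index. Being onto, $\cL$ is also injective.
\end{proof}

\subsection{Plain superposition for head-on collisions}
\label{sec:plain}

As a point of comparison, we determine the error made without steps (ii) and
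(iii). Consider two static spherical stars at rest in isotropic coordinates, with
conformal factors $\psi_I$, lapses $\alpha_I$ and masses $M_I$. We take the matter
of Eq.~\eqref{eq:seed}, set $K_{ij}=0$ and $\gamma_{ij}=\psi^4\delta_{ij}$, and
solve for $\psi$. For two BSs this is the zero momentum case of~\cite{DL}, up to
the exponentially small effect of the cutoffs.

\begin{proposition}\label{prop:plain}
For large $d$ there is a locally unique solution near $\psi_A+\psi_B-1$. On any
fixed ball around $x_A$ it satisfies
\begin{equation}
\psi=\psi_A\left(1+\alpha_A\frac{M_B}{2d}\right)+O(d^{-2}). \label{eq:plain}
\end{equation}
Hence $\rho$ and $\Pi$ are multiplied by $1-3\alpha_AM_B/d+O(d^{-2})$.
\end{proposition}

\begin{proof}
The Hamiltonian constraint reads $\partial_j\partial_j\psi+F_A(\psi)+F_B(\psi)=0$,
where $F_I=2\pi\psi^5E$ is evaluated with the matter of star $I$. By
Eq.~\eqref{eq:dE}, $F_I'=-2\pi\psi^4(E+2S)$. Up to exponentially small terms, the
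constraint and the lapse equation of the isolated star are thus
\begin{equation*}
\partial_j\partial_j\psi_I+F_I(\psi_I)=0,\qquad
\partial_j\partial_j(\alpha_I\psi_I)+F_I'(\psi_I)\,\alpha_I\psi_I=0 .
\end{equation*}
Put $\varepsilon_A=M_B/(2d)$, $\varepsilon_B=M_A/(2d)$ and
\begin{equation*}
\psi_0=\psi_A+\psi_B-1+\sum_I\varepsilon_I(\alpha_I\psi_I-1).
\end{equation*}
Since $\psi_B=1+M_B/(2r_B)+O(r_B^{-2})$, we have
$\psi_0=\psi_A+\varepsilon_A\alpha_A\psi_A+O(\rb/d^2)$ for $r_A\le d/4$.
The residual of $\psi_0$ is therefore
\begin{equation*}
\sum_I\left[F_I(\psi_0)-F_I(\psi_I)-\varepsilon_IF_I'(\psi_I)\alpha_I\psi_I\right]
=O(d^{-2}e^{-cr}).
\end{equation*}
The seed $\psi_0^4\delta_{ij}$ is admissible. Proposition~\ref{prop:linear} and
Lemma~\ref{lem:iter} with $\nu=-3/4$ give a solution $\psi=\psi_0(1+w)$ with
$\|\bu\|\lesssim d^{-2}$, which is unique in a ball of fixed radius. It has
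$\beta=0$ by the argument of Proposition~\ref{prop:rest}. Finally, $\rho$ and
$\Pi$ scale as $\psi^{-6}$.
\end{proof}

This change is not a gauge effect. The central density of a NS is a scalar, and
so is $\nabla_\mu\phi\nabla^\mu\phi^*=-|\Pi|^2$ at the center of a BS. For the
companion mass $1.35$ and the separation $76$ used in~\cite{DOC}, the coefficient
$3M_B/d$ is about $5\%$.

\section{Mixed Binaries: boson star -- neutron star initial data}
\label{sec:mixed}

\subsection{Binaries with linear and orbital angular momentum}

We now return to the system~\eqref{eq:system}--\eqref{eq:moments}. To compare two
data sets on the ball $r_A\le R$, we define their distance ${\rm dist}_R$ as the
sum of the differences of $\gamma_{ij}$ in $W^{2,4}$, of $K_{ij}$ in $W^{1,4}$,
and of $\rho,\phi,\Pi,E,S_i,S_{ij}$ in the supremum norm. This also controls
$\gamma_{ij}$, $\partial_l\gamma_{ij}$ and $K_{ij}$ pointwise.

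\begin{theorem}\label{thm:main}
Let $A$ and $B$ be stars in the sense of Sec.~\ref{sec:stars} with regular
velocities, and let $1<\nu<2$. For all sufficiently large $d$,
Eqs.~\eqref{eq:system}--\eqref{eq:moments} have a solution with
$\|U\|\lesssim d^{-3}$. It is the only one with $\|U\|\le c\,d^{-\nu}$, and the
iteration of Lemma~\ref{lem:iter} converges to it. The resulting data $X=(Y,q)$
are asymptotically flat, satisfy the constraints, and have the following
properties.
\begin{enumerate}[(a)]
\item Each star has exactly the baryonic mass and the Noether charge which it has
in isolation.
\item For every fixed $R$ one has ${\rm dist}_R(X,X_A^0)\le C_R\,d^{-3}$, and
likewise for star $B$.
\item For $r\ge d/16$ one has $[Y-Y_A^0-Y_B^0-\cG\xi]'\lesssim d^{\nu-3}$, where
$\xi$ is the sum of the two displacements defined by Eq.~\eqref{eq:embed}.
\end{enumerate}
\end{theorem}

With $\nu=1+\epsilon$, property (c) says that the exterior field is the superposed
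one, up to gauge and terms $O(d^{-2+\epsilon})$. The accuracy in (b) is thus not
obtained by screening the $1/d$ field of the companion.

\begin{proof}
We first estimate the residual of the seed. By symmetry we may work in the
half-space $r_A\le r_B$, where $Y_A=Y_A^0$ and $[Y_A]\lesssim1/\rb$.

In Eq.~\eqref{eq:embed} we have $e-1=O(d^{-1})$ and
$\Gamma^\mu_{\nu\sigma}=O(d^{-2})$, so the displacement obeys
$|\partial^j\xi|\lesssim d^{-j}$. For $r_A\le d/2$ it follows that
\begin{equation}
|\partial^jy^B|\lesssim d^{-1-j},\qquad|\partial^jk^B|\lesssim d^{-2-j},\qquad
[Y_B-Y_B^0-\cG\xi]\lesssim d^{-2}. \label{eq:YBderiv}
\end{equation}
Taylor's theorem and Eq.~\eqref{eq:normal} give $[Y_B]\lesssim\rb^2/d^3$ in this
region. In the rest of the half-space we have $[Y_B]\lesssim1/r_B$. Together,
\begin{equation}
[Y_B]\lesssim\rb^2/(d+\rb)^3. \label{eq:YB}
\end{equation}
In particular the seed is admissible.

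Let $\cC_{\rm v}$ be the part of $\cC$ without matter terms. Since
$\cC_{\rm v}(0)=0$, the Lipschitz property of Sec.~\ref{sec:norms} implies
\begin{equation*}
|\cC_{\rm v}(Y_A+Y_B)-\cC_{\rm v}(Y_A)-\cC_{\rm v}(Y_B)|
\lesssim\rb^{-2}[Y_A][Y_B].
\end{equation*}
Both $Y_A$ and $Y_B$ are exact slices. Hence $\cC_{\rm v}(Y_A)$ equals the matter
source of the isolated star $A$, and $\cC_{\rm v}(Y_B)=O(e^{-cr_B})$. The matter
source of the seed differs from that of star $A$ by
$O(e^{-cr}[Y_B]+e^{-c(d+r)})$. We conclude that
\begin{equation}
|\cF(0)|\lesssim\frac{1}{\rb\,(d+\rb)^3}. \label{eq:residual}
\end{equation}
Therefore
$\rb^2|\cF(0)|/m\lesssim d^{-3}\,\rb^{\,1-\nu}(1+\rb/d)^{\nu-9/4}
\le d^{-3}\,\rb^{\,1-\nu}$.
As $\nu>1$, this gives $\|\cF(0)\|_*\lesssim d^{-3}$, and
$\bar m\|\cF(0)\|_*\lesssim d^{\nu-3}\to0$. Existence, uniqueness, convergence and
the bound on $\|U\|$ follow from Proposition~\ref{prop:linear} and
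Lemma~\ref{lem:iter}.

By Eqs.~\eqref{eq:conf} and \eqref{eq:sobolev},
\begin{equation}
\|Y-Y^{\rm s}\|\lesssim d^{-3},\qquad[Y-Y^{\rm s}]'\lesssim m\,d^{-3}.
\label{eq:corr}
\end{equation}
This proves asymptotic flatness with decay rate $3/4$. Combined with
Eq.~\eqref{eq:YBderiv}, it proves (c). Property (a) follows from
Eqs.~\eqref{eq:charges} and \eqref{eq:seed}, because solving the constraints does
not change $q$. On a fixed ball $m$ is bounded, so Eqs.~\eqref{eq:YB} and
\eqref{eq:corr} give (b) for the geometry. On the same ball, $q=q_A$ up to the
factor $c_A$. The matter quantities in ${\rm dist}_R$ are Lipschitz in
$\gamma_{ij}$ by the proof of Lemma~\ref{lem:matter}, which completes (b).
\end{proof}

\subsection{Sharpness of the error estimate}

Theorem~\ref{thm:main} compares the data with one particular slice of the isolated
star. No other slice gives a better rate, because the data contain the tidal field
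of the companion.

\begin{proposition}\label{prop:sharp}
Let both stars be static and spherical in their rest frames, with nonzero masses.
There are $R,c>0$ such that, for large $d$, the data of Theorem~\ref{thm:main}
obey ${\rm dist}_R(X,X')\ge c\,d^{-3}$ for the data $X'$ induced on any spacelike
slice of spacetime $A$, in any coordinates.
\end{proposition}

\begin{proof}
Otherwise there are a sequence $d\to\infty$ and slices $X'$ with
${\rm dist}_R(X,X')=o(d^{-3})$ for every fixed $R$. Let
$\cQ=\mathcal{E}+i\mathcal{B}$ be the matrix formed from the electric and magnetic
parts of the Weyl tensor. The Gauss--Codazzi equations express it through the
data, with the same structure as $\cC$. Its eigenvalues are spacetime scalars.
In a spherical spacetime $\cQ$ is diagonalizable and has a double eigenvalue.

Consider the shell $R/2\le r_A\le R$ for large $R$. As in the proof of
Theorem~\ref{thm:main}, Eqs.~\eqref{eq:YBderiv}, \eqref{eq:YB} and \eqref{eq:corr}
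give
\begin{equation}
\cQ(X)=\cQ_A+\cQ_B(x_A)+O\big(d^{-3}(R^{-1}+R^{\nu-2})+Rd^{-4}\big),
\label{eq:Weyl}
\end{equation}
where the error is an $L^4$ average over the shell, with a constant independent
of $R$. The symmetric trace-free matrix $d^3\cQ_B(x_A)$ is bounded. Its
eigenvalues are bounded away from zero since $M_B\ne0$. Along a subsequence it
converges to some $\cQ_\infty\ne0$.

As $R\to\infty$, the projector onto the double eigenspace of $\cQ_A$ tends to
$\Lambda(1-nn^T)\Lambda^{-1}$. Here $n$ is the radial direction in the rest frame,
and $\Lambda\in SO(3,\mathbb{C})$ represents the boost. Put
$\hat{\cQ}=\Lambda^{-1}\cQ_\infty\Lambda$. Let $(e_1,e_2,n)$ be an oriented
orthonormal frame and $\ell=(e_1+ie_2)/\sqrt2$. The two eigenvalues of the
$2\times2$ block of $\hat{\cQ}$ orthogonal to $n$ differ by
$2[\hat{\cQ}(\ell,\ell)\hat{\cQ}(\bar\ell,\bar\ell)]^{1/2}$. Each factor is an
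analytic function of the frame. Neither vanishes identically, because the tensors
$\ell\otimes\ell$ span the symmetric trace-free matrices. The difference is
therefore bounded below on an open cone of directions.

Now fix $R$ large. By Chebyshev's inequality, for each large $d$ there is a point
of the shell in this cone at which the error in Eq.~\eqref{eq:Weyl} is a small
multiple of $d^{-3}$ and $\cQ(X)-\cQ(X')=o(d^{-3})$. At this point, first order
perturbation theory applied to Eq.~\eqref{eq:Weyl} shows that the double
eigenvalue splits by at least $c\,d^{-3}$. On the other hand, $\cQ(X')$ is
diagonalizable with a double eigenvalue, and its spectral projectors are bounded
because it is close to $\cQ_A$. A perturbation of size $o(d^{-3})$ splits that
eigenvalue only by $o(d^{-3})$, which is a contradiction.
\end{proof}

\subsection{Tidally deformed stars}

To go beyond order $d^{-3}$, the stars have to respond to the tide. Let $\cT$ be
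the finite-dimensional space of pairs $\tau=(y,k)$ with $\cP\tau=0$, where $y$ is
a homogeneous quadratic polynomial and $k$ a linear function of $z=x-x_A$. Up to
gauge, these are the electric and magnetic quadrupolar tidal fields. We write
$|\tau|$ for the size of the coefficients.

By a \emph{tidal response} of star $A$ we mean a linear map
$\tau\mapsto(\dot Y,\dot q)$ on $\cT$ with the following properties:
\begin{enumerate}[(i)]
\item $(\dot Y,\dot q)$ solves the constraints linearized about $X_A^0$.
\item $[\dot Y-\tau]\lesssim\rb\,|\tau|$ with $r=r_A$, and $\dot q$ has size
$|\tau|$ in the sense of Sec.~\ref{sec:norms}.
\item $\dot q$ involves only the fields present in the star, and does not change
$M_b$ or $Q$ at first order.
\end{enumerate}
The case of physical interest is the stationary quadrupolar perturbation which
defines the Love numbers, written in a gauge in which the fluid surface does not
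move. For spherical NSs and BSs it is found from ordinary differential
equations~\cite{Hinderer,DN,Cardoso,Sennett}. We take it as an input, like the
isolated star itself, and do not prove its existence.

Consider the quadratic Taylor term of $y^B$ and the linear Taylor term of $k^B$
at $x_A$. By Eq.~\eqref{eq:normal}, $\cP$ applied to this pair equals
$\cC_{\rm v}(Y_B)(x_A)=O(e^{-cd})$. Let $\tau_A$ be its image under a fixed
projection onto $\cT$. Equation~\eqref{eq:YBderiv} gives
\begin{equation}
|\tau_A|\lesssim d^{-3},\qquad[Y_B-\tau_A]\lesssim\rb^3/d^4\quad
\text{for }r_A\le d/2. \label{eq:tau}
\end{equation}
Let $(\dot Y_A,\dot q_A)$ be the response to $\tau_A$. We modify the seed by
\begin{equation}
Y^{\rm s}\to Y^{\rm s}+\sum_I\chi_I(\dot Y_I-\tau_I),\qquad q_I\to q_I+\dot q_I .
\label{eq:tidalseed}
\end{equation}
The constants $c_I$ in Eq.~\eqref{eq:seed} are again chosen to restore the
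isolated charges. By (iii) they are now $1+O(d^{-6})$.

\begin{theorem}\label{thm:tide}
In the setting of Theorem~\ref{thm:main}, let a tidal response be given for each
star. For large $d$, Eqs.~\eqref{eq:system}--\eqref{eq:moments} with the
seed~\eqref{eq:tidalseed} have a locally unique solution with
$\|U\|\lesssim d^{-2-\nu}$. Property (a) holds, property (c) holds with the bound
$d^{-2}$, and
\begin{equation}
{\rm dist}_R\big(X,\,(Y_A^0+\dot Y_A,\,q_A+\dot q_A)\big)\le C_R\,d^{-2-\nu}.
\label{eq:tidalbound}
\end{equation}
For $\nu=2-\epsilon$ the error at the stars is thus $O(d^{-4+\epsilon})$.
\end{theorem}

\begin{proof}
The added geometric terms have size $O(\rb/d^3)$ and are supported in $r\le d/4$,
so the seed remains admissible. We claim that its residual obeys
\begin{equation}
|\cF(0)|\lesssim(d+\rb)^{-4}. \label{eq:residual2}
\end{equation}
For $r\ge d/8$ this follows from Eq.~\eqref{eq:residual}, since the added terms
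change the constraints by $O(d^{-4})$ in the shells and not at all beyond them.

For $r_A\le d/8$ the geometry of the seed is $Y_A^0+\dot Y_A+N$, where
$N=Y_B-\tau_A$. We expand $\cC$ about $X_A^0$. The quadratic remainder and the
factor $c_A$ contribute $O(\rb^2d^{-6})$. The term linear in
$(\dot Y_A,\dot q_A)$ vanishes by (i). By Eq.~\eqref{eq:tau} and $\cP\tau_A=0$,
the term linear in $N$ is
\begin{equation*}
\cP N+O(\rb^{-3}[N])=\cP Y_B+O(d^{-4}).
\end{equation*}
Finally, $\cP Y_B=\cC_{\rm v}(Y_B)+O(\rb^{-2}[Y_B]^2)=O(\rb^2d^{-6})$. Since
$\rb\lesssim d$ in this region, Eq.~\eqref{eq:residual2} follows.

We now have
$\rb^2|\cF(0)|/m\lesssim d^{-4}\,\rb^{\,2-\nu}(1+\rb/d)^{\nu-13/4}$. Because
$\nu<2$, the norm is dominated by $\rb\sim d$, and
$\|\cF(0)\|_*\lesssim d^{-2-\nu}$. Proposition~\ref{prop:linear} and
Lemma~\ref{lem:iter} give the solution. It differs from the seed by
$O(d^{-2-\nu})$ on fixed balls, and by $O(d^{-2})$ in $[\,\cdot\,]'$ everywhere.
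On fixed balls $N=O(d^{-4})$, which proves Eq.~\eqref{eq:tidalbound}. Properties
(a) and (c) follow as before.
\end{proof}

\section{Summary}
\label{sec:summary}

Superposed data perturb the stars of a binary at order $1/d$, two orders before
the physical tide. We have shown that this can be avoided while solving the
constraints exactly. Each star is added in a slicing which is locally inertial at
its companion, the conserved matter densities are held fixed, and 32 shell terms
keep the constraint solver from acting back on the stars.

For BS-NS, BS-BS and NS-NS systems, the resulting data have exactly the intended
baryonic masses and charges, and deviate from the isolated stars by $O(d^{-3})$.
For spherical stars this rate is sharp. If the stationary tidal perturbations are
supplied, the deviation from the deformed stars is $O(d^{-4+\epsilon})$, which is
smaller than the tide itself. At large separation, this removes both the
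artificial excitation and the change of baryonic mass reported in~\cite{DOC} from
the initial slice. Along the way we found that the constraint equations at fixed
$q$ are nondegenerate at every stationary star, whatever its potential or
compactness.

Our estimates are asymptotic. We have not computed the constants or the minimal
separation, and the values implied by the proofs would be very pessimistic. We
have also not shown that the discrete set of exceptional speeds is empty. How much
is gained at the separations used in practice, and how the gain carries over to
waveforms, has to be determined by numerical evolutions.

\appendix

\section{The flat problem with two centers}
\label{sec:appx}

It remains to prove Eq.~\eqref{eq:outer}. For $r\ge1$ we may replace $\rb$ by $r$.
All norms then scale in the same way under $x\to x/d$, so we may set $d=1$ and
$m=r^\nu(1+r)^{-\nu-3/4}$. The source $f=f_\infty$ vanishes near both centers.

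The operator $L_0$ has a fundamental solution $H(x)$, formed from the Newton and
Kelvin kernels, which is smooth for $x\ne0$ and homogeneous of degree $-1$. Let
$1<\nu<2$. We define $\lambda_I$ as minus the first order Taylor polynomial of
$H*f$ at $x_I$, and put $\bu_\infty=H*f+\sum_I\chi_I\lambda_I$. This solves the
differential equation in Eq.~\eqref{eq:outer}.

Write $\dd\mu=r^{-3}\dd^3x$ and $\hat f=r^2|f|/m$, so that $\|f\|_*$ is the
$L^4(\mu)$ norm of $\hat f$. Since
\begin{equation}
m\,(1+1/r)\lesssim\min(r^{\nu-1},r^{-3/4}), \label{eq:A1}
\end{equation}
H\"older's inequality gives
$\|\lambda\|\lesssim\int\hat f\,m\,(1+1/r)\,\dd\mu\lesssim\|f\|_*$.

Next let $J(x,x')$ be the integral kernel of $f\mapsto\bu_\infty$, and write
$r=r(x)$, $r'=r(x')$. Then $|\bu_\infty|/m\le\int\kappa\,\hat f\,\dd\mu'$, with
$\kappa=|J|\,r'm(x')/m(x)$. We distinguish three cases.
\begin{enumerate}[(i)]
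\item Let $r=r_A\le1/8$ and $a:=|x'-x_A|\ge2r$. Taylor's theorem gives
$|J|\lesssim r^2/a^3$. Hence $\kappa\lesssim(r/a)^{2-\nu}(r'/a)^{1+\nu}$, where
$a\ge\max(r,r')$.
\item Let $r=r_A\le1/8$ and $a<2r$, so that $a=r'$. Then
$|J|\lesssim|x-x'|^{-1}+r/r'^2$, and
$\kappa\lesssim(r'/r)^\nu\,r'/|x-x'|+(r'/r)^{\nu-1}$.
\item Let $r\ge1/8$. The term $H(x-x')$ contributes at most
$Cr^{3/4}r'^{1/4}/|x-x'|$ to $\kappa$. The Taylor terms are present only for
$r\le1/4$, where their contribution is bounded by Eq.~\eqref{eq:A1} at $r'$.
\end{enumerate}
Since $|x-x'|\ge|r-r'|$, in all cases
\begin{equation}
\kappa\lesssim\left(\frac{\min(r,r')}{\max(r,r')}\right)^{\sigma}
\left(1+\frac{r'}{|x-x'|}\right),\qquad
\sigma=\min\left(\nu-1,\,2-\nu,\,\tfrac14\right). \label{eq:A2}
\end{equation}
The regions $2^j\le r<2^{j+1}$ have uniformly bounded $\mu$-measure, and the
singularity at $x=x'$ is integrable. Both $\int\kappa\,\dd\mu$ and
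$\int\kappa\,\dd\mu'$ are therefore uniformly bounded. Schur's test gives
$\|\bu_\infty/m\|_{L^4(\mu)}\lesssim\|f\|_*$. The derivatives are controlled by
the interior $L^4$ estimate for $L_0\bu_\infty=f+\sum_IL_0(\chi_I\lambda_I)$,
applied on balls of radius $r/4$ and summed over a cover with bounded overlap.

For $\nu=-3/4$ we take $\lambda=0$. Then
$\kappa\lesssim r^{3/4}r'^{1/4}/|x-x'|$ everywhere. The bound~\eqref{eq:A2} holds
with $\sigma=1/4$, and the argument is unchanged.

\section*{References}

\begin{thebibliography}{99}

\bibitem{GW150914} Abbott B P {\it et al} 2016 {\it Phys. Rev. Lett.} {\bf 116} 061102

\bibitem{GW170817} Abbott B P {\it et al} 2017 {\it Phys. Rev. Lett.} {\bf 119} 161101

\bibitem{Kaup} Kaup D J 1968 {\it Phys. Rev.} {\bf 172} 1331

\bibitem{LP} Liebling S L and Palenzuela C 2012 {\it Living Rev. Rel.} {\bf 15} 6

\bibitem{DOC} Dietrich T, Ossokine S and Clough K 2019 {\it Class. Quantum Grav.}
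{\bf 36} 025002 (arXiv:1807.06959)

\bibitem{Tichy} Tichy W 2017 {\it Rep. Prog. Phys.} {\bf 80} 026901

\bibitem{Helfer22} Helfer T, Sperhake U, Croft R, Radia M, Ge B X and Lim E A 2022
{\it Class. Quantum Grav.} {\bf 39} 074001

\bibitem{Helfer19} Helfer T, Lim E A, Garcia M A G and Amin M A 2019
{\it Phys. Rev.} D {\bf 99} 044046

\bibitem{Evstafyeva} Evstafyeva T, Sperhake U, Helfer T, Croft R, Radia M, Ge B X
and Lim E A 2023 {\it Class. Quantum Grav.} {\bf 40} 085009 (arXiv:2212.08023)

\bibitem{Marks} Marks G A, Staelens S J and Sperhake U 2026 Black hole-boson star
binaries: gravitational wave signals and tidal disruption (arXiv:2604.06312)

\bibitem{Ning} Ning Z 2026 Boson star-black hole binaries: initial data and
head-on collisions (arXiv:2604.15240)

\bibitem{ERP} East W E, Ramazano\u{g}lu F M and Pretorius F 2012
{\it Phys. Rev.} D {\bf 86} 104053 (arXiv:1208.3473)

\bibitem{SE} Siemonsen N and East W E 2023 {\it Phys. Rev.} D {\bf 108} 124015
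(arXiv:2306.17265)

\bibitem{Atteneder} Atteneder F, R\"uter H R, Cors D, Rosca-Mead R, Hilditch D and
Br\"ugmann B 2024 {\it Phys. Rev.} D {\bf 109} 044058

\bibitem{Palloni} Palloni G {\it et al} 2026 Constraint-satisfying binary boson
star initial data via XCFC (arXiv:2605.20888)

\bibitem{DL} Doherty J and Laguna P 2026 Head-on collisions of boson stars with
Bowen-York type initial data (arXiv:2607.09494)

\bibitem{TH} Thorne K S and Hartle J B 1985 {\it Phys. Rev.} D {\bf 31} 1815

\bibitem{JM} Johnson-McDaniel N K, Yunes N, Tichy W and Owen B J 2009
{\it Phys. Rev.} D {\bf 80} 124039

\bibitem{CCI} Chru\'sciel P T, Corvino J and Isenberg J 2011
{\it Commun. Math. Phys.} {\bf 304} 637 (arXiv:1004.1355)

\bibitem{GSW} Giorgi E, Shen D and Wan J 2025 Cauchy data for multiple collapsing
boson stars (arXiv:2512.01844)

\bibitem{Hintz} Hintz P 2022 Gluing small black holes into initial data sets
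(arXiv:2210.13960)

\bibitem{CBIP} Choquet-Bruhat Y, Isenberg J and Pollack D 2005 The Einstein-scalar
field constraints on asymptotically Euclidean manifolds (arXiv:gr-qc/0506101)

\bibitem{IM} Isenberg J and Maxwell D 2021 A phase space approach to the conformal
construction of non-vacuum initial data sets in general relativity
(arXiv:2106.15027)

\bibitem{York} York J W 1979 in {\it Sources of Gravitational Radiation}
ed L Smarr (Cambridge: Cambridge University Press) p 83

\bibitem{McOwen} McOwen R C 1979 {\it Commun. Pure Appl. Math.} {\bf 32} 783

\bibitem{LM} Lockhart R B and McOwen R C 1983 {\it Acta Math.} {\bf 150} 125

\bibitem{Bartnik} Bartnik R 1986 {\it Commun. Pure Appl. Math.} {\bf 39} 661

\bibitem{CO} Christodoulou D and \'O Murchadha N 1981 {\it Commun. Math. Phys.}
{\bf 80} 271

\bibitem{Maxwell} Maxwell D 2005 {\it Commun. Math. Phys.} {\bf 253} 561

\bibitem{Zworski} Zworski M 2012 {\it Semiclassical Analysis}
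(Providence, RI: American Mathematical Society)

\bibitem{GGK} Gomes H, Gryb S and Koslowski T 2011 {\it Class. Quantum Grav.}
{\bf 28} 045005

\bibitem{Hinderer} Hinderer T 2008 {\it Astrophys. J.} {\bf 677} 1216

\bibitem{DN} Damour T and Nagar A 2009 {\it Phys. Rev.} D {\bf 80} 084035

\bibitem{Cardoso} Cardoso V, Franzin E, Maselli A, Pani P and Raposo G 2017
{\it Phys. Rev.} D {\bf 95} 084014

\bibitem{Sennett} Sennett N, Hinderer T, Steinhoff J, Buonanno A and Ossokine S
2017 {\it Phys. Rev.} D {\bf 96} 024002

\end{thebibliography}

\end{document}
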